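\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\qed{\ \hfill$\Box$}

\title{{\bf A short proof of the precoloring theorem for co-Meyniel
graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jost, L\'ev\^eque and Maffray proved that all co-contractions of a
graph are perfect if and only if the graph is Meyniel, and that these
co-contractions are then Artemis graphs.  As a consequence,
pre-coloring extension is polynomial for co-Meyniel graphs.  We give a
shorter proof of both theorems.  Odd holes are excluded by looking at
a single contracted vertex, and one lemma about an edge yields both
the absence of prisms and perfection.  The proof uses neither the
strong perfect graph theorem nor the perfection of Artemis graphs.  It
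quotes only the classical facts that a minimal imperfect graph has no
star cutset and no even pair.
\end{abstract}

\section{Introduction}

Fixing the colors of some vertices in advance can turn an easy
coloring problem into a hard one.  In the pre-coloring extension
problem, \emph{PrExt}, we are given a graph, an integer $k$ and
pairwise disjoint stable sets $C_1,\ldots,C_m$, and we ask for a
$k$-coloring in which each $C_j$ receives color $j$.  The problem is
NP-complete already for bipartite graphs~\cite{HT2} and for interval
graphs~\cite{BHT}.  Hujter and Tuza~\cite{HT3} asked for which graphs
it always reduces, by contraction, to the coloring of a perfect graph.
Jost, L\'ev\^eque and Maffray~\cite{JLM} found the answer, and our aim
is to simplify its proof.

As in~\cite{JLM}, we pass to the complementary graph.  A
\emph{pre-co-coloring} of $G$ is a collection ${\cal Q}=\{C_1,\ldots,
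C_m\}$ of pairwise disjoint cliques.  The \emph{co-contraction}
$G^{\cal Q}$ arises from $G$ by replacing each $C_j$ with one vertex
$c_j$.  The new vertices form a stable set, and a remaining vertex of
$G$ is joined to $c_j$ exactly when it is joined to all of $C_j$.
Partitions of $G^{\cal Q}$ into cliques correspond to the colorings of
$\overline{G}$ that extend ${\cal Q}$.

A \emph{hole} is a chordless cycle of length at least four, and an
\emph{antihole} is the complement of a hole.  A \emph{house} is a
cycle of length at least five with exactly one chord, which joins two
vertices at distance two on the cycle.  A graph is
\emph{Meyniel}~\cite{MK,Mey76} if each odd cycle of length at least
five has two or more chords.  Such a graph contains no odd hole and no
house as an induced subgraph (a house of even length contains an odd
hole).  A \emph{prism} consists of two disjoint triangles linked by
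three disjoint paths, with no further edge.  A graph is \emph{Artemis}
if none of its induced subgraphs is an odd hole, an antihole on five
or more vertices, or a prism.  A graph is \emph{perfect} if the
chromatic number equals the clique number in each induced subgraph.
Here are the two theorems of~\cite{JLM}.

\begin{theorem}\label{thm1}
A graph $G$ is Meyniel if and only if $G^{\cal Q}$ is perfect for
every pre-co-coloring ${\cal Q}$ of $G$.
\end{theorem}
\begin{theorem}\label{thm2}
Every co-contraction of a Meyniel graph is an Artemis graph.
\end{theorem}
A minimum partition of a perfect graph into cliques can be computed in
polynomial time~\cite{GLS}, so Theorem~\ref{thm1} gives:
\begin{corollary}
PrExt can be solved in polynomial time on complements of Meyniel
graphs.
\end{corollary}

The proof in~\cite{JLM} starts with four lemmas on Meyniel graphs.  It
then excludes odd holes and prisms by two long arguments, each of
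which selects a vertex in every clique and follows the resulting
chords through the whole configuration.  Finally, Theorem~\ref{thm1}
is deduced from Theorem~\ref{thm2} by means of the strong perfect
graph theorem~\cite{CRST} or of the theorem of Maffray and
Trotignon~\cite{MT} on Artemis graphs.  Our proof avoids the two long
arguments and both of these theorems.  Theorem~\ref{thm2} is proved
from scratch, and Theorem~\ref{thm1} needs only the following two
facts.  An \emph{even pair} is a pair of non-adjacent vertices that
are not joined by a chordless path of odd length.  A \emph{star
cutset} is a set of vertices, one of which is adjacent to all the
others, whose removal leaves a disconnected graph.

\begin{theorem}[Chv\'atal~\cite{Chv}, Meyniel~\cite{Mey87}]\label{classical}
If a graph is not perfect but all its proper induced subgraphs are,
then it has no star cutset and no even pair.
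\end{theorem}

Several ingredients are borrowed.  Lemmas~\ref{necessity},
\ref{meyniel} and~\ref{antihole} are, up to small changes, easy steps
of~\cite{JLM}, which we prove again.  The idea of replacing a
contracted clique by one of its vertices and cutting a path into
segments also comes from~\cite{JLM}, and the first paragraph of the
proof of Lemma~\ref{edge} is a special case of their Lemma~6.  The
maximal set in Lemma~\ref{structure} is a variant of a device of
Hayward, Ho\`ang and Maffray~\cite{HHM}, which is also used
in~\cite{MT,TV}.  When all cliques of ${\cal Q}$ are single vertices,
the perfection of $G^{\cal Q}$ is due to Hertz~\cite{Hertz}; star
cutsets and even pairs in that case were studied by Ho\`ang and
Maffray~\cite{HM}.

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}

We first dispose of the easy half of Theorem~\ref{thm1}.

\begin{lemma}\label{necessity}
If $G$ is not Meyniel, then some co-contraction of $G$ is not perfect.
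\end{lemma}
{\it Proof.} Take an odd cycle of length at least five with at most
one chord.  Let ${\cal Q}=\{\{x\},\{y\}\}$ if it has a chord $xy$, and
${\cal Q}=\emptyset$ otherwise.  The cycle is an odd hole of $G^{\cal
Q}$.  \qed

\medskip

From now on $G$ is a fixed Meyniel graph.  It is convenient to allow
the contracted cliques to overlap.  Let $U\subseteq V(G)$, and let
$(K_c)_{c\in S}$ be any finite family of cliques of $G\setminus U$,
possibly empty or intersecting, indexed by a set $S$ of new vertices.
Define a graph $H$ on $U\cup S$ as follows: $U$ induces the same graph
as in $G$, the set $S$ is stable, and $u\in U$ is adjacent to $c\in S$
when $G$ has all edges between $u$ and $K_c$.  We say that $H$ is
\emph{derived} from $G$.  Every $G^{\cal Q}$ is a derived graph, and
so is every induced subgraph of a derived graph.

Below, $H$ always denotes a derived graph, with its sets $U$ and $S$.
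For two distinct vertices of $G$, we say that one \emph{sees} or
\emph{misses} the other according as they are joined in $G$ or not.
The words \emph{adjacent} and \emph{neighbour} refer to $H$.  Putting
$K_u=\{u\}$ for $u\in U$, we have two rules:
\begin{itemize}
\item if $x$ and $y$ are adjacent, then every vertex of $K_x$ sees all
of $K_y$;
\item if $u\in U$ and $x\neq u$ is not adjacent to $u$, then some
vertex of $K_x$ misses $u$.
\end{itemize}
In particular, if we select a vertex of $K_x$ for each $x$ in a
connected set of $H$, we obtain a connected set of $G$.

\begin{lemma}\label{meyniel}
Let $P=p_0$-$\cdots$-$p_n$ be a chordless path of $G$, and let $w$ be
a vertex outside $P$ that sees $p_0$ and $p_n$.  If $n=3$, or if $w$
sees $p_1$, then $w$ sees all of $P$.
\end{lemma}
{\it Proof.} If $n=3$, the $5$-cycle formed by $P$ and $w$ has two
chords, which can only be $wp_1$ and $wp_2$.  Suppose that $w$ sees
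$p_1$ but not all of $P$.  Let $p_i$ be the first vertex that it
misses, and $p_j$ the next one that it sees.  Then $w,p_{i-2},\ldots,
p_j$ induce a house, a contradiction.  \qed

\medskip

The next lemma will serve twice, for prisms and for perfection.

\begin{lemma}\label{edge}
Let $a,b\in U$ be adjacent.  Let $D$ be a connected set of $H$ that
meets $U$ and contains no neighbour of $a$ or $b$.  Let $a'$ be
adjacent to $a$ and not to $b$, let $b'$ be adjacent to $b$ and not to
$a$, and suppose that each of $a',b'$ has a neighbour in $D$.  Let
$\alpha\in K_{a'}$ miss $b$.  If a vertex $q$ of $G$ sees $a$, $b$ and
all of $K_y$ for some $y\in D$, then $q$ sees $\alpha$ and every
neighbour of $a'$ in $D\cap U$.
\end{lemma}
{\it Proof.} For every $d\in D$, some vertex of $K_d$ misses both $a$
and $b$.  This is clear if $d\in U$.  If $d\in S$, then $d$ has a
neighbour $v\in D\cap U$.  Take $s,t\in K_d$ such that $s$ misses $b$
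and $t$ misses $a$.  If $s$ sees $a$ and $t$ sees $b$, then
$v,s,a,b,t$ induce a house.  So one of $s,t$ misses both $a$ and $b$.

Select such a vertex for each $d\in D$, and call $D^*$ the resulting
connected set of $G$; it contains $D\cap U$.  Let $\beta\in K_{b'}$
miss $a$.  Each of $\alpha,\beta,q$ lies outside $D^*$ and sees a
vertex of $D^*$.  So $G$ has a chordless path that starts with
$b$-$a$-$\alpha$, continues in $D^*$, and ends at a vertex of $D^*$
that sees $q$.  By Lemma~\ref{meyniel}, $q$ sees $\alpha$.  In the
same way $q$ sees $\beta$.

Now let $r_0\in D\cap U$ be a neighbour of $a'$, so $r_0$ sees
$\alpha$.  Take a chordless path $r_0$-$\cdots$-$r_k$ in
$G[D^*\cup\{\beta\}]$ with $r_k=\beta$, and let $r_i$ be its first
vertex that sees $q$.  Suppose that $i\ge 1$.  Lemma~\ref{meyniel},
applied to $\alpha$ and the chordless path
$a$-$q$-$r_i$-$\cdots$-$r_0$, shows that $\alpha$ sees $r_1$.  Applied
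to $\alpha$ and the chordless path $r_0$-$\cdots$-$r_k$-$b$-$a$, it
then shows that $\alpha$ sees $b$, a contradiction.  So $q$ sees
$r_0$.  \qed

\begin{lemma}\label{antihole}
A derived graph contains no antihole on six or more vertices.
\end{lemma}
{\it Proof.} Let $x_1,\ldots,x_k$ be such an antihole, with
consecutive vertices non-adjacent.  Since $S$ is stable, we may assume
that $x_2,\ldots,x_{k-1}\in U$.  A vertex of $K_{x_1}$ that misses
$x_2$ forms a house of $G$ with $x_2,x_3,x_4,x_5$, a contradiction.
\qed

\medskip

If a set $M$ contains both ends of a path of odd length, then $M$ cuts
the path into subpaths whose ends are in $M$ and whose interior
vertices are not.  At least one of them has odd length; we call it an
\emph{odd $M$-segment}.

\begin{lemma}\label{oddhole}
A derived graph contains no odd hole.
\end{lemma}
{\it Proof.} Suppose otherwise.  Among all derived graphs that are odd
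holes, choose $H$ as short as possible, and then with $|S|$ minimum.
We have $S\neq\emptyset$ because $G$ has no odd hole, and $U$ contains
two consecutive vertices because $S$ is stable.  So $H$ consists of a
vertex $c\in S$ and an odd path $P=p_0$-$\cdots$-$p_n$, with $n\ge 3$
and $p_0,p_1,p_n\in U$.  Let $q\in K_c$ miss $p_1$; note that $q$ sees
$p_0$ and $p_n$.  We claim:
\begin{equation}\label{cl}
\mbox{\it There is no $j\ge 1$ such that $p_j\in U$ and $q$ sees $p_j$
and all of $K_{p_{j-1}}$.}
\end{equation}
Suppose that $j$ exists; then $j\ge 3$.  For $2\le i\le j-1$, select
$r_i\in K_{p_i}$ that misses $p_0$ and, if possible, also misses
$p_j$.  If $r_i$ sees $p_j$, then it sees $q$.  For $i=j-1$ this is
our assumption.  For $i<j-1$, some $s\in K_{p_i}$ misses $p_j$, and
$s$ sees $p_0$ by the choice of $r_i$; so Lemma~\ref{meyniel} applies
to $q$ and the chordless path $p_0$-$s$-$r_i$-$p_j$.  Now take a
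chordless path from $p_j$ to $p_1$ in $G[\{p_1,r_2,\ldots,r_{j-1},
p_j\}]$ and append $p_0$.  The result is a chordless path of which $q$
sees the first two vertices and the last, but not $p_1$.  This
contradicts Lemma~\ref{meyniel} and proves (\ref{cl}).

Let $M$ be the set of vertices of $U$ that see $q$, and take an odd
$M$-segment of $P$.  By (\ref{cl}) it is not a single edge.  So it
forms an odd hole with $c$ in the derived graph obtained by replacing
$K_c$ with $\{q\}$.  Since $H$ is shortest, this segment is all of
$P$.  Thus $q$ sees no interior vertex of $P$ that lies in $U$.

It follows that $q$ is in no $K_{p_i}$ with $p_i\in S$, for otherwise
$q$ would see the interior vertex $p_{i-1}\in U$.  So we can delete
$c$ and add $q$ to $U$, which gives a derived graph $H'$.  Every edge
of $P$ has an end in $U$.  Hence the only edges of $P$ whose two ends
could be adjacent to $q$ in $H'$ are $p_0p_1$ and $p_{n-1}p_n$, and
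(\ref{cl}) excludes both.  So an odd $N_{H'}(q)$-segment of $P$ has
length at least three and forms an odd hole with $q$.  This hole is no
longer than $H$ and has fewer vertices in $S$, a contradiction.  \qed

\begin{lemma}\label{prism}
A derived graph contains no prism.
\end{lemma}
{\it Proof.} Suppose that $H$ is a prism, and let $\{a,b,c\}$ be one
of its triangles, with $a,b\in U$.  Let $a',b',c'$ be the successors
of $a,b,c$ on the three paths.  The prism on six vertices is an
antihole, so by Lemma~\ref{antihole} some path is not a single edge.
Exchanging $a$ and $b$ if necessary, we may assume that the paths
starting at $a$ and at $c$ are not both single edges.

The set $D=V(H)\setminus\{a,b,c,a',b'\}$ is connected and has at least
two vertices, so it meets $U$.  It contains $c'$, a neighbour of $b'$,
and a neighbour $a''\neq c'$ of $a'$.  Apply Lemma~\ref{edge} with
$y=c'$ to every $q\in K_c$.  If $a'\in U$, then all of $K_c$ sees
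$a'$.  Otherwise $a''\in U$, and all of $K_c$ sees $a''$.  So $c$ is
adjacent to $a'$ or to $a''$, a contradiction.  \qed

\begin{lemma}\label{structure}
If $U$ is not a clique, then $H$ has a star cutset or an even pair.
\end{lemma}
{\it Proof.} Suppose that $H$ has no star cutset.  Let $W$ be a clique
of $G$, possibly empty, that is maximal with the property that the set
$X$ of vertices of $U$ that see all of $W$ is not a clique.  By
maximality:
\begin{equation}\label{max}
\mbox{\it No vertex of $G$ sees all of $W$ and two non-adjacent
vertices of $X$.}
\end{equation}
In particular $X$ induces a disjoint union of at least two cliques.

We claim that $X$ is stable.  Suppose that $a,b\in X$ are adjacent,
and take $y$ in another component of $X$.  Let $D$ be the component of
$H\setminus(N_H(a)\cup N_H(b))$ that contains $y$.  Since $\{b\}\cup
(N_H(b)\setminus\{a\})$ is not a cutset, some path of $H$ from $y$ to
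$a$ avoids it.  The first vertex $a'$ of this path that is adjacent to
$a$ is not adjacent to $b$, and has a neighbour $a''\in D$.
Symmetrically we obtain $b'$.  Let $\alpha\in K_{a'}$ miss $b$, and
apply Lemma~\ref{edge} to every $q\in W$.  It shows that $\alpha$ sees
all of $W$.  If $a'\in U$, then $a'=\alpha\in X$, and $a$ contradicts
(\ref{max}) since it sees $a'$ and $b$.  Otherwise $a''\in U$, and the
lemma also gives $a''\in X$.  Then $\alpha$ contradicts (\ref{max})
since it sees $a$ and $a''$.  So $X$ is stable.

Now any two vertices of $X$ form an even pair.  Otherwise, take an odd
chordless path of $H$ between them and an odd $X$-segment $P$ of that
path.  It has length at least three, so no vertex of $U\cap V(P)$ sees
both its ends, and therefore none lies in $W$.  Hence we obtain a
derived graph by adding to $P$ a new vertex $c$ with $K_c=W$.  The
neighbours of $c$ are exactly the ends of $P$, so this graph is an odd
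hole, contrary to Lemma~\ref{oddhole}.  \qed

\medskip

Theorem~\ref{thm2} follows from Lemmas~\ref{antihole}, \ref{oddhole}
and~\ref{prism}, since the antihole on five vertices is an odd hole.
For Theorem~\ref{thm1}, suppose that some $G^{\cal Q}$ is not perfect,
and let $H$ be a minimal imperfect induced subgraph of it.  Then $H$
is a derived graph.  If $U$ is a clique, then $H$ is a split graph,
hence perfect.  If not, Lemma~\ref{structure} contradicts
Theorem~\ref{classical}.  So every $G^{\cal Q}$ is perfect, and
Lemma~\ref{necessity} gives the converse.  \qed

\section{Concluding remarks}

Theorem~\ref{thm1} no longer passes through Theorem~\ref{thm2}: its
proof does not use Lemmas~\ref{antihole} and~\ref{prism}.  It does not
assume that Meyniel graphs are perfect either; that is the case ${\cal
Q}=\emptyset$.  What makes the direct argument possible is that the
class of derived graphs is closed under the last step of
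Lemma~\ref{structure}.  The clique $W$ can itself be contracted, so
the absence of odd holes already provides the parity information for
which~\cite{MT} uses the lemma of Roussel and Rubio.

We have not improved the algorithm.  Extending a pre-coloring of
$\overline{G}$ still requires a partition of $G^{\cal Q}$ into
cliques, for which we rely on a general method for perfect graphs.
Nor do our arguments characterize the graphs that arise as
co-contractions of Meyniel graphs, another question raised
in~\cite{JLM}.

\end{document}
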